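\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{An Airy corrector for the localization length \\ at a band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the scaling diagram of Sadel and Schulz-Baldes for
the Lyapunov exponent and the integrated density of states of a weakly
disordered Jacobi matrix near a band edge. An explicit function of the Pr\"ufer
variables, built from the Airy function, has an almost constant mean increment.
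One Taylor expansion then covers the elliptic, parabolic and hyperbolic
regimes, uniformly in the energy.
\end{abstract}

\section{Main result and overview}
\label{sec-intro}

This note concerns periodic Jacobi matrices with a small random perturbation,
at energies close to a band edge of the periodic part. Sadel and Schulz-Baldes
\cite{SS} determined how the Lyapunov exponent and the integrated density of
states (IDS) scale there. We derive their theorem from a single estimate which
is valid in a whole neighborhood of the edge.

\vspace{.2cm}

The Anderson model with potential $\lambda v_n$ illustrates the problem. At an
energy $2\cos(k)$ inside the band and away from its center, the Lyapunov
exponent is $\lambda^2\,\EE(v_n^2)/(8\sin^2(k))$ to leading order \cite{PF}.
This expression diverges at the edges, where Derrida and Gardner \cite{DG}
found by a formal expansion that the true order is $\lambda^{2/3}$. The
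corresponding continuum model has a white noise potential and was solved by
Frisch and Lloyd \cite{FL} and Halperin \cite{Hal}. Its Lyapunov exponent and
IDS are obtained from the real and imaginary parts of
\begin{equation}
\label{eq-G}
G(u)\;=\;\omega\;\frac{\Ai'(\omega u)}{\Ai(\omega u)}\;,
\qquad
\omega\;=\;e^{-2\pi\imath/3}\;,
\end{equation}
see also \cite{CLTT}. The rigorous treatment of the lattice problem in
\cite{SS} uses a different argument for each of three regimes. It rests on a
classification of anomalies, on the groundstate of a degenerate Fokker-Planck
operator and on a regularity theory for singular differential equations.
Drabkin and Schulz-Baldes \cite{DS} later reworked the hyperbolic case, again
with the help of these equations. For other matrix products, a diffusion limit
of the Lyapunov exponent was obtained in \cite{CGG} from tightness of the
invariant measures, an argument which does not give the error terms needed here.

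\vspace{.2cm}

The model is that of \cite{SS}. On $\ell^2(\ZZ)$ let
$$
(H_\lambda\psi)_n\;=\;t_{n+1}\psi_{n+1}+v_n\psi_n+t_n\psi_{n-1}\;,
$$
where, for $j\in\ZZ$ and $l=1,\ldots,L$,
$$
t_{jL+l}\;=\;\hat t_l+\lambda\,\tilde t_l(\sigma_j)\;,
\qquad
v_{jL+l}\;=\;\hat v_l+\lambda\,\tilde v_l(\sigma_j)\;.
$$
Here $\hat t_l>0$ and $\hat v_l\in\RR$ are fixed, and the $\sigma_j$ are
independent copies of a centered random vector
$\sigma=(\tilde t_1,\ldots,\tilde t_L,\tilde v_1,\ldots,\tilde v_L)$ in
$[-1,1]^{2L}$. (The additional random shift of the origin in \cite{SS} affects
none of the quantities below.) The transfer matrix across one cell is
\begin{equation}
\label{eq-transfer}
\Tt^E_{\lambda,\sigma}\;=\;\Tt^E(t_L,v_L)\cdots\Tt^E(t_1,v_1)\;,
\qquad
\Tt^E(t,v)\;=\;\begin{pmatrix}(E-v)/t&-t\\1/t&0\end{pmatrix}\;,
\end{equation}
and is written $\Tt^E_0$ if $\lambda=0$. The Lyapunov exponent is
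$$
\gamma_\lambda(E)\;=\;\lim_{n\to\infty}\frac1{nL}\;
\EE\,\log\|\Tt^E_{\lambda,\sigma_n}\cdots\Tt^E_{\lambda,\sigma_1}\|\;,
$$
and the IDS $\Nn_\lambda(E)$ is the limiting fraction of eigenvalues below $E$
of the restrictions of $H_\lambda$ to long intervals. Fix a band edge $E_b$ of
$H_0$, so that $\Tr(\Tt^{E_b}_0)=2s$ with $s=\pm1$, and set
$$
x\;=\;\partial_E\Tr(\Tt^E_0)\big|_{E=E_b}\;,
\qquad
x_\sigma\;=\;\partial_\lambda\Tr(\Tt^{E_b}_{\lambda,\sigma})\big|_{\lambda=0}\;,
\qquad
m\;=\;\tfrac12\,\EE(x_\sigma^2)\;.
$$
As in \cite{SS}, it is assumed throughout that no two bands touch at $E_b$,
that is $x\neq0$, and that the perturbation is non-trivial, that is $m>0$. The
sign $\nu=-{\rm sgn}(sx)$ equals $1$ at a lower edge and $-1$ at an upper edge.

\begin{theo}
\label{theo-scaling}
For every $\epsilon\in\RR$ and $\eta>0$ there is a $\delta>0$ such that, as
$\lambda\downarrow0$,
\begin{align*}
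\Nn_\lambda(E_b+\epsilon\lambda^\eta)
&\;=\;\Nn_0(E_b)+A\,\lambda^\alpha+\Oo(\lambda^{\alpha+\delta})\;,
\\
\gamma_\lambda(E_b+\epsilon\lambda^\eta)
&\;=\;B\,\lambda^\beta+\Oo(\lambda^{\beta+\delta})\;,
\end{align*}
with the following exponents and coefficients.

\vspace{.2cm}

\noindent {\rm (i) (Elliptic regime)} If $\eta<\frac43$ and $s\epsilon x<0$,
so that the energy lies inside the band, then
$$
\alpha=\frac\eta2\;,\qquad\beta=2-\eta\;,\qquad
A={\rm sgn}(\epsilon)\,\frac{\sqrt{|\epsilon x|}}{L\pi}\;,\qquad
B=\frac{\EE(x_\sigma^2)}{8L\,|\epsilon x|}\;.
$$

\noindent {\rm (ii) (Parabolic regime)} If $\eta=\frac43$, then
$\alpha=\beta=\frac23$ and
\begin{equation}
\label{eq-AB}
L\,(B+\imath\pi\nu A)\;=\;m^{1/3}\,G(s\epsilon x\,m^{-2/3})\;.
\end{equation}
Equivalently, $A$ and $B$ are the integrals {\rm\eqref{eq-integrals}} below.
If $\eta>\frac43$ or $\epsilon=0$, the same holds with $\epsilon$ replaced by
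$0$ in {\rm\eqref{eq-AB}}.

\vspace{.2cm}

\noindent {\rm (iii) (Hyperbolic regime)} If $\eta<\frac43$ and
$s\epsilon x>0$, so that the energy lies outside the band, then
$$
\alpha>\frac\eta2\;,\qquad\beta=\frac\eta2\;,\qquad A=0\;,\qquad
B=\frac{\sqrt{|\epsilon x|}}{L}\;.
$$
\end{theo}

This is Theorem~1 of \cite{SS}, without the restriction $\eta>\frac45$ made
there in (iii) and for the Lyapunov exponent in (i). As in \cite{SS}, the
statement on the IDS in (iii) is an upper bound. The value of $B$ printed in
\cite{SS} for (iii) lacks the factor $1/L$, and is thus the value per cell
rather than per site. Explicit values of $\delta$ are given in
Section~\ref{sec-regimes}.

\vspace{.2cm}

All three cases follow from the next result. For $E$ near $E_b$, let
$\Delta=\Delta(E)$ be the small real solution of
$s\,\Tr(\Tt^E_0)=2\cosh\sqrt\Delta$. Then $\Delta\leq0$ precisely on the band,
and
\begin{equation}
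\label{eq-Delta}
\Delta\;=\;sx\,(E-E_b)+\Oo\bigl((E-E_b)^2\bigr)\;.
\end{equation}
Further set
$$
\mu\;=\;m\lambda^2\;,\qquad
h\;=\;\max\{|\Delta|^{1/2},\mu^{1/3}\}\;,\qquad
\tau\;=\;\begin{cases}\lambda/h&\mbox{if }\Delta\leq0\;,\\
(h/m)^{1/2}&\mbox{if }\Delta>0\;.\end{cases}
$$

\begin{theo}
\label{theo-uniform}
Uniformly for all sufficiently small $|E-E_b|$ and $\lambda>0$,
$$
L\,\Bigl(\gamma_\lambda(E)+\imath\pi\nu\,
\bigl(\Nn_\lambda(E)-\Nn_0(E_b)\bigr)\Bigr)
\;=\;\mu^{1/3}\,G(\Delta\,\mu^{-2/3})+\Oo\bigl(\tau^2(h+\tau)\bigr)\;.
$$
\end{theo}

The proof runs as follows. Section~\ref{sec-normal} factors the transfer matrix
into a deterministic flow and a random kick. In the resulting Pr\"ufer
variables $(r,\theta)$, the left hand side above is the growth rate of
$\log r-\imath\theta$ (Section~\ref{sec-pruefer}). Adding a bounded function
$F(\theta)$, the corrector, does not change this rate.
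Section~\ref{sec-corrector} writes down an $F$ for which the mean increment is
exactly constant in the diffusion approximation, and Section~\ref{sec-increment}
bounds the error of that approximation by Taylor's formula. The distribution of
the phases never has to be determined. Apart from standard facts, the only
results quoted are the oscillation theorem and the classical properties of
$\Ai$ stated in the Appendix.

\vspace{.2cm}

Several ingredients are borrowed. The diagonal rescaling in
Section~\ref{sec-normal} is that of \cite{SS}, and goes back to \cite{PW} for
stochastic differential equations. Correcting a Birkhoff sum by a solution of
the backward equation is the adjoint method of \cite{APW}, and is also used in
\cite{SS}. The function $g$ of Section~\ref{sec-corrector} is Halperin's
characteristic function of the Riccati variable \cite{Hal}, and the equation
solved by its transform $\hat g$ occurs in \cite{CLTT} as the equation for the
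Hilbert transform of the invariant density. What is added here is the use of
this function as a corrector for the lattice model, with bounds that are
uniform across the three regimes.

\section{Normal form of the transfer matrices}
\label{sec-normal}

Let us introduce
$$
P_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
P_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
P_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
a=\frac{\Delta}{h^2}\;,\quad b=\frac{\mu}{h^3}\;.
$$
The choice of $h$ ensures that $\max\{|a|,b\}=1$. In this section and in
Section~\ref{sec-increment}, error terms are uniform in $\sigma$ and in small
$|E-E_b|$ and $\lambda>0$.

\begin{lemma}
\label{lem-normal}
One has $s\,\Tt^E_{\lambda,\sigma}=e^Ye^D$ with real traceless matrices
$D=D(E)$ and $Y=Y(E,\lambda,\sigma)$. In a basis of $\RR^2$ which does not
depend on $\sigma$,
\begin{equation}
\label{eq-normal}
D\;=\;h\,(P_++aP_-)\;,\qquad
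Y\;=\;\frac\lambda h\,\bigl(sx_\sigma P_-+\Oo(h)\bigr)\;,\qquad
\EE(Y)\;=\;\Oo\Bigl(\frac{\lambda^2}h\Bigr)\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} The matrices $s\,\Tt^E_0$ and
$\Tt^E_{\lambda,\sigma}(\Tt^E_0)^{-1}$ have determinant $1$ and spectrum close
to $1$. Define $D$ and $Y$ as their logarithms, by the power series. Both are
real, traceless and analytic in $(E,\lambda\sigma)$. Hence
$Y=\lambda Y_1+\Oo(\lambda^2)$, where $Y_1$ is linear in $\sigma$ and therefore
centered.

A traceless matrix satisfies $D^2=-\det(D)\,{\bf 1}$, so comparing traces gives
$\Delta=-\det(D)$. By \eqref{eq-Delta} this determinant has a simple zero at
$E_b$. Thus $D(E_b)$ is nilpotent, but not zero. Fix a vector $w$ with
$D(E_b)w\neq0$. Then $(Dw,w)$ is a basis which depends analytically on $E$ near
$E_b$, and in it $D=P_++\Delta P_-$. At $E=E_b$ one finds
$$
s\,x_\sigma\;=\;\Tr\bigl(Y_1({\bf 1}+P_+)\bigr)\;=\;(Y_1)_{21}\;,
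$$
so that $(Y_1)_{21}=sx_\sigma+\Oo(|\Delta|)$ for nearby $E$. Now pass to the
basis $(Dw,hw)$. This divides lower left entries by $h$ and multiplies upper
right entries by $h$. As $|\Delta|\leq h^2$ and $\lambda=\Oo(h^{3/2})$, this
gives \eqref{eq-normal}.
\hfill $\Box$

\section{Pr\"ufer variables}
\label{sec-pruefer}

Write points of the universal cover of $\RR^2\setminus\{0\}$ as
$\xi=r\,e_\theta$, with $e_\theta=(\cos\theta,\sin\theta)^T$, $r>0$ and
$\theta\in\RR$. For a real traceless matrix $P$, let $e^P$ act on the cover by
following the path $e^{tP}\xi$, $0\leq t\leq1$. In the basis of
Lemma~\ref{lem-normal}, define $\xi_n=r_n\,e_{\theta_n}$ by
$$
\xi_n\;=\;e^{Y(E,\lambda,\sigma_n)}\,e^D\,\xi_{n-1}\;,
$$
where $r_0=1$, and $\theta_0$ is uniformly distributed on $[0,\pi)$ and
independent of the $\sigma_n$.

\vspace{.2cm}

We use the oscillation theorem in the following form (\cite[Chapter~4]{Tes},
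\cite{JSS}). In the standard basis, each $\Tt^E(t,v)$ has a lift to the cover,
continuous in $(E,t,v)$, which changes $\theta$ by an amount in
$(-\frac\pi2,\frac{3\pi}2)$. With these lifts, the total change of $\theta$
along an interval of sites is, up to a uniformly bounded error, $\pi$ times the
number of eigenvalues above $E$ of the restriction of $H_\lambda$ to that
interval. The mean rotation per cell is therefore $\pi L(1-\Nn_\lambda(E))$.

\begin{lemma}
\label{lem-rate}
One has
$$
\lim_{n\to\infty}\frac1n\,\EE(\log r_n-\imath\theta_n)
\;=\;L\,\Bigl(\gamma_\lambda(E)+\imath\pi\nu\,
\bigl(\Nn_\lambda(E)-\Nn_0(E_b)\bigr)\Bigr)\;.
$$
\end{lemma}

\noindent {\bf Proof.} Any real matrix $M$ satisfies
$\|M\|\,|\cos(\theta-\theta_M)|\leq\|Me_\theta\|\leq\|M\|$ for some angle
$\theta_M$. Since $\log|\cos|$ is integrable, averaging over $\theta_0$ proves
the identity for the real parts.

For the imaginary parts, work first in the standard basis. The lift $e^Ye^D$
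and the lift from the oscillation theorem induce the same map on $\RR/\pi\ZZ$.
Both are continuous in $(E,\lambda,\sigma)$, which ranges over a connected set,
so they differ by a constant multiple of $\pi$. The mean rotation $\Rr$ of
$e^Ye^D$ thus equals $-\pi L\,\Nn_\lambda(E)$ plus a constant. At
$(E,\lambda)=(E_b,0)$ one has $\Rr=0$, because $Y=0$ and $D$ has a kernel. A
change of basis multiplies $\Rr$ by the orientation of the new basis, and that
of $(Dw,hw)$ does not depend on $E$ and $h$. In this basis, therefore,
$$
\Rr\;=\;\pm\,\pi L\,\bigl(\Nn_\lambda(E)-\Nn_0(E_b)\bigr)
$$
with a fixed sign. To find it, take $\lambda=0$ and $\Delta<0$. Then
$D=h(P_+-P_-)$ generates a clockwise rotation, so $\Rr<0$, while
$\nu(\Nn_0(E)-\Nn_0(E_b))\geq0$ by monotonicity of $\Nn_0$. Hence the sign is
$-\nu$.
\hfill $\Box$

\section{The Airy corrector}
\label{sec-corrector}

For a function $\Phi$ on the cover, let
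$\partial_P\Phi(\xi)=\frac{\rm d}{{\rm d}t}\Phi(e^{tP}\xi)|_{t=0}$. This is
linear in $P$. The derivatives along $P_+$, $P_-$, $P_0$ are denoted by
$\partial_+$, $\partial_-$, $\partial_0$. By \eqref{eq-normal}, one step of the
dynamics is close to a diffusion which runs for a time $h$ with generator
$$
\Ll\;=\;\partial_++a\,\partial_-+b\,\partial_-^2\;.
$$
When $\max\{|a|,b\}=1$, we set
\begin{equation}
\label{eq-kappa}
\kappa\;=\;1\quad\mbox{if }a\leq0\;,\qquad
\kappa\;=\;\sqrt b\quad\mbox{if }a>0\;,
\end{equation}
so that $b\leq\kappa^2\leq1$ in both cases.

\begin{proposi}
\label{prop-corrector}
For all $a\in\RR$ and $b>0$, there is a smooth $\pi$-periodic function $F$ such
that $\Phi=\log r-\imath\theta+F(\theta)$ satisfies
\begin{equation}
\label{eq-poisson}
\Ll\,\Phi\;=\;b^{1/3}\,G(a\,b^{-2/3})\;.
\end{equation}
If $\max\{|a|,b\}=1$, then, with an absolute constant $C$,
\begin{equation}
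\label{eq-bounds}
|\partial_{j_1}\cdots\partial_{j_n}\Phi|\;\leq\;C\kappa^{-n}\;,
\qquad
|(\partial_++a\,\partial_-)\,\partial_-^2\Phi|\;\leq\;C\kappa^{-2}\;,
\end{equation}
for $n=1,2,3$ and all $j_1,\ldots,j_n\in\{+,-,0\}$.
\end{proposi}

\noindent {\bf Proof.} For $k\geq0$ set
\begin{equation}
\label{eq-g}
g(k)\;=\;\frac{\Ai(\omega u_k)}{\Ai(\omega u_0)}\;,\qquad
u_k\;=\;b^{-2/3}(a+\imath bk)\;.
\end{equation}
Airy's equation and \eqref{eq-G} give
\begin{equation}
\label{eq-ode}
g''+(a+\imath bk)\,g\;=\;0\;,\qquad g(0)\;=\;1\;,\qquad
g'\;=\;\imath\,b^{1/3}G(u_k)\,g\;.
\end{equation}
By Lemma~\ref{lem-airy} in the Appendix, $g$ is a Schwartz function on
$[0,\infty)$. For any such function $f$, put
$$
\hat f(z)\;=\;\int_0^\infty{\rm d}k\;e^{\imath kz}f(k)\;,\qquad z=\tan\theta\;.
$$
The corrector is
$$
F(\theta)\;=\;\int_0^\infty{\rm d}k\;e^{\imath k\tan\theta}\;
\frac{e^{-k}-g(k)}k\;.
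$$
It is itself of the form $\hat f$, because $g(0)=1$.

\vspace{.1cm}

Where $\cos\theta\neq0$, use the coordinates $y=r\cos\theta$ and $z$. Then
$$
\partial_-=\partial_z\;,\qquad
\partial_0=y\partial_y-2z\partial_z\;,\qquad
\partial_+=zy\partial_y-z^2\partial_z\;.
$$
Integration by parts gives $z\hat f=\imath\,(f(0)+\widehat{f'}\,)$, and hence
\begin{equation}
\label{eq-rules}
\partial_-\hat f=\imath\,\widehat{kf}\;,\qquad
\partial_0\hat f=2\,\widehat{(kf)'}\;,\qquad
\partial_+\hat f=\imath\,\bigl(f(0)+\widehat{(kf)''}\,\bigr)\;.
\end{equation}
By the Riemann-Lebesgue lemma, the functions ${\rm const}+\hat f$ extend
continuously to $\cos\theta=0$. By \eqref{eq-rules}, this class is invariant
under $\partial_\theta=\partial_--\partial_+$. All its members, and in
particular $F$, are therefore smooth in $\theta$. The formulas below then
extend to $\cos\theta=0$ by continuity.

\vspace{.1cm}

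Up to a locally constant term,
$\log r-\imath\theta=\log|y|+\log(1-\imath z)$. Moreover,
$\partial_zF=\imath(1-\imath z)^{-1}-\imath\hat g$. Thus $y\partial_y\Phi=1$
and $\partial_z\Phi=-\imath\hat g$. Together with
$z\hat g=\imath(1+\widehat{g'})$ and
$z^2\hat g=\imath z-g'(0)-\widehat{g''}$, this yields
\begin{equation}
\label{eq-first}
\partial_-\Phi=-\imath\,\hat g\;,\qquad
\partial_0\Phi=-1-2\,\widehat{g'}\;,\qquad
\partial_+\Phi=-\imath\,\bigl(g'(0)+\widehat{g''}\,\bigr)\;.
\end{equation}
In particular, $\partial_-^2\Phi=\widehat{kg}$, and so
$$
\Ll\,\Phi\;=\;-\imath\,g'(0)-\imath\,\bigl(g''+ag+\imath bkg\bigr)^{\wedge}\;.
$$
By \eqref{eq-ode}, this is \eqref{eq-poisson}.

\vspace{.1cm}

Now let $\max\{|a|,b\}=1$. Lemma~\ref{lem-airy} states that
$|g^{(l)}(k)|\leq C_l\,e^{-\kappa k/4}$, whence
$$
\bigl|\bigl(k^jg^{(l)}\bigr)^{\wedge}\bigr|\;\leq\;C_{j,l}\,\kappa^{-j-1}\;.
$$
Each rule in \eqref{eq-rules} raises the power of $k$ by at most one. Starting
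from \eqref{eq-first}, an $n$-fold derivative of $\Phi$ is thus a fixed linear
combination of $1$, of numbers $g^{(l)}(0)$ and of functions
$(k^jg^{(l)})^{\wedge}$ with $j<n$. This proves the first bound in
\eqref{eq-bounds}. Finally, \eqref{eq-rules} and \eqref{eq-ode} give
$$
(\partial_++a\,\partial_-)\,\widehat{kg}
\;=\;\imath\,\bigl((k^2g)''+ak^2g\bigr)^{\wedge}
\;=\;\imath\,\bigl(2g+4kg'-\imath bk^3g\bigr)^{\wedge}\;,
$$
which is $\Oo(\kappa^{-2}+b\kappa^{-4})=\Oo(\kappa^{-2})$.
\hfill $\Box$

\section{Mean increment of the corrected sum}
\label{sec-increment}

\noindent {\bf Proof} of Theorem~\ref{theo-uniform}. Take $a,b$ from
Section~\ref{sec-normal} and $\Phi$ from Proposition~\ref{prop-corrector}. Set
$$
\Psi\;=\;\partial_-^2\Phi\;,\qquad
\Omega\;=\;h\,b^{1/3}G(ab^{-2/3})\;=\;\mu^{1/3}G(\Delta\mu^{-2/3})\;.
$$
The definitions of $\tau$ and $\kappa$ imply $\lambda/h=\tau\kappa$ and
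$hb=m\tau^2\kappa^2$. Fix any $\xi$ and let $\xi'=e^D\xi$.

\vspace{.1cm}

For the deterministic flow, \eqref{eq-poisson} reads
$\partial_D\Phi=\Omega-m\tau^2\kappa^2\Psi$. The second bound in
\eqref{eq-bounds} shows that $\Psi$ varies by $\Oo(h\kappa^{-2})$ along the
path $e^{tD}\xi$, $0\leq t\leq1$. Integrating along this path,
\begin{equation}
\label{eq-drift}
\Phi(\xi')-\Phi(\xi)\;=\;\Omega-m\tau^2\kappa^2\,\Psi(\xi')+\Oo(\tau^2h)\;.
\end{equation}
For the random kick, \eqref{eq-normal} reads
$Y=\tau\kappa\,(sx_\sigma P_-+\Oo(h))$ and $\EE(Y)=\Oo(\tau^2\kappa^2h)$. The
first bound in \eqref{eq-bounds} therefore gives, uniformly on the cover,
$$
\EE\,\partial_Y\Phi=\Oo(\tau^2h)\;,\qquad
\tfrac12\,\EE\,\partial_Y^2\Phi=m\tau^2\kappa^2\,\Psi+\Oo(\tau^2h)\;,\qquad
\partial_Y^3\Phi=\Oo(\tau^3)\;.
$$
By Taylor's formula for $t\mapsto\Phi(e^{tY}\xi')$,
\begin{equation}
\label{eq-kick}
\EE\,\Phi(e^Y\xi')-\Phi(\xi')\;=\;
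m\tau^2\kappa^2\,\Psi(\xi')+\Oo(\tau^2h+\tau^3)\;.
\end{equation}
The terms containing $\Psi$ cancel in the sum of \eqref{eq-drift} and
\eqref{eq-kick}. As $\sigma_n$ is independent of $\xi_{n-1}$, it follows that
$$
\EE\,\Phi(\xi_n)-\EE\,\Phi(\xi_{n-1})\;=\;\Omega+\Oo\bigl(\tau^2(h+\tau)\bigr)
$$
uniformly in $n$. Sum over the first $n$ steps, divide by $n$ and let
$n\to\infty$ at fixed $E$ and $\lambda$. The bounded function $F$ drops out,
and Lemma~\ref{lem-rate} identifies the limit.
\hfill $\Box$

\section{Application to the three regimes}
\label{sec-regimes}

\noindent {\bf Proof} of Theorem~\ref{theo-scaling}. For
$E=E_b+\epsilon\lambda^\eta$, equation \eqref{eq-Delta} becomes
$$
\Delta\;=\;s\epsilon x\,\lambda^\eta\,\bigl(1+\Oo(\lambda^\eta)\bigr)\;.
$$
Suppose first that $\eta<\frac43$ and $\epsilon\neq0$. Then
$|\Delta|\mu^{-2/3}\to\infty$, and $h$ is of order $\lambda^{\eta/2}$. The
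expansion \eqref{eq-Gasymp} of $G$ gives
\begin{equation}
\label{eq-main}
\mu^{1/3}G(\Delta\mu^{-2/3})\;=\;
\sqrt\Delta-\frac\mu{4\Delta}+\Oo(\lambda^{4-\frac{5\eta}2})\;,
\end{equation}
where $\sqrt\Delta=\imath\,|\Delta|^{1/2}$ if $\Delta<0$.

\vspace{.1cm}

In the elliptic regime, $\Delta<0$ and $\nu={\rm sgn}(\epsilon)$. The error in
Theorem~\ref{theo-uniform} is
$\Oo\bigl(\lambda^{2-\eta}(\lambda^{\frac\eta2}+\lambda^{1-\frac\eta2})\bigr)$.
Put $\delta=\min\{\frac\eta2,2-\frac{3\eta}2\}$, and note that
$1-\frac\eta2\geq\delta$, since $1-\frac\eta2$ is the mean of the two numbers
in the minimum. Taking real and imaginary parts,
\begin{align*}
L\,\gamma_\lambda(E)&\;=\;
\frac{m}{4|\epsilon x|}\,\lambda^{2-\eta}+\Oo(\lambda^{2-\eta+\delta})\;,
\\
\pi\nu L\,\bigl(\Nn_\lambda(E)-\Nn_0(E_b)\bigr)&\;=\;
\sqrt{|\epsilon x|}\;\lambda^{\frac\eta2}
+\Oo(\lambda^{\frac{3\eta}2}+\lambda^{2-\eta+\delta})\;.
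\end{align*}
Because $2-\eta>\frac\eta2$, this proves (i).

\vspace{.1cm}

In the hyperbolic regime, $\Delta>0$ and the error in
Theorem~\ref{theo-uniform} is $\Oo(h^{3/2})=\Oo(\lambda^{\frac{3\eta}4})$. With
$\delta'=\min\{\frac\eta4,2-\frac{3\eta}2\}$, equation \eqref{eq-main} shows
that
$$
L\,\gamma_\lambda(E)\;=\;\sqrt{|\epsilon x|}\;\lambda^{\frac\eta2}
+\Oo(\lambda^{\frac\eta2+\delta'})\;,\qquad
\Nn_\lambda(E)-\Nn_0(E_b)\;=\;\Oo(\lambda^{\frac\eta2+\delta'})\;.
$$
This proves (iii), for instance with $\delta=\delta'/2$ and
$\alpha=\frac\eta2+\delta$.

\vspace{.1cm}

If $\eta\geq\frac43$ or $\epsilon=0$, then $h$ is of order $\lambda^{2/3}$ and
the error in Theorem~\ref{theo-uniform} is $\Oo(\lambda)$. Furthermore,
$$
\Delta\mu^{-2/3}\;=\;s\epsilon x\,m^{-2/3}\,\lambda^{\eta-\frac43}\,
\bigl(1+\Oo(\lambda^\eta)\bigr)\;.
$$
Since $G$ is smooth on $\RR$, this proves the asymptotics in (ii) with the
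coefficients \eqref{eq-AB}. One may take $\delta=\frac13$ if $\eta=\frac43$ or
$\epsilon=0$, and $\delta=\min\{\frac13,\eta-\frac43\}$ otherwise.

\vspace{.1cm}

It remains to express \eqref{eq-AB} by the integrals of \cite[Section~8]{SS}.
Apply Proposition~\ref{prop-corrector} with $a=s\epsilon x$ and $b=m$. In polar
coordinates,
$$
\partial_-=\cos^2\theta\;\partial_\theta+\tfrac12\sin(2\theta)\,r\partial_r\;,
\qquad
\partial_+=-\sin^2\theta\;\partial_\theta+\tfrac12\sin(2\theta)\,r\partial_r\;.
$$
Hence $2\Ll=p\,\partial_\theta^2+q\,\partial_\theta$ on functions of $\theta$,
and $\Ll\log r=\ell$, where
\begin{align*}
p&\;=\;2m\cos^4\theta\;,
\\
q&\;=\;a-1+(a+1)\cos(2\theta)-4m\cos^3\theta\,\sin\theta\;,
\\
\ell&\;=\;\tfrac12(a+1)\sin(2\theta)
+\tfrac m4\bigl(1+2\cos(2\theta)+\cos(4\theta)\bigr)\;.
\end{align*}
Thus \eqref{eq-poisson} and \eqref{eq-AB} say that
\begin{equation}
\label{eq-polar}
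\ell-\tfrac\imath2\,q+\tfrac12\,(pF''+qF')\;=\;L\,(B+\imath\pi\nu A)\;.
\end{equation}
Let $\rho$ be any smooth real $\pi$-periodic solution of
$(p\rho)''=(q\rho)'$ with $\int_0^\pi\rho=1$. Such a solution exists: $p$ is
even and $q(-\theta)=q(\theta)-p'(\theta)$, so the imaginary part of
\eqref{eq-polar} shows that $\frac1\pi(1-\Im m\,F'(-\theta))$ is one.
Integrating \eqref{eq-polar} against $\rho$ removes $F$ and leaves
\begin{equation}
\label{eq-integrals}
A\;=\;-\,\frac\nu{2\pi L}\int_0^\pi{\rm d}\theta\;\rho(\theta)\,q(\theta)\;,
\qquad
B\;=\;\frac1L\int_0^\pi{\rm d}\theta\;\rho(\theta)\,\ell(\theta)\;.
\end{equation}
These are the formulas of \cite{SS}, where $\rho$ is called the groundstate and
the signs are chosen as $s=\nu=1$.
\hfill $\Box$

\vspace{.2cm}

We close with two remarks. First, the integrals of \cite{SS} are reported there
to disagree with \cite{DG}. The above shows that they equal the white noise
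formula \eqref{eq-AB}. For $\epsilon=0$ it gives
$LB=0.2893\ldots\,\EE(x_\sigma^2)^{1/3}$, which is the value found in
\cite{DG}.

\vspace{.2cm}

Second, multiplying the differential equation in \eqref{eq-ode} by
$\overline g$, integrating and taking imaginary parts gives
$$
\Re e\;b^{1/3}G(ab^{-2/3})\;=\;b\int_0^\infty{\rm d}k\;k\,|g(k)|^2\;>\;0\;.
$$
Together with \eqref{eq-Gasymp}, this shows that the real part of the main term
in Theorem~\ref{theo-uniform} lies between two positive multiples of $\tau^2$.
As $\tau=\Oo(h^{1/2})$, the theorem determines $\gamma_\lambda(E)$ with a
relative error $\Oo(h^{1/2})$ in a full neighborhood of the band edge.

\section*{Appendix: Bounds on the Airy function}

The following facts are classical \cite[(9.7.5), (9.7.6) and \S9.9]{NIST}. All
zeros of $\Ai$ are real and negative. As $\zeta\to\infty$ in the sector
$|\arg\zeta|\leq\frac{2\pi}3$,
$$
\Ai(\zeta)\;=\;\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}}\,
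\bigl(1+\Oo(|\zeta|^{-3/2})\bigr)\;,\qquad
\frac{\Ai'(\zeta)}{\Ai(\zeta)}\;=\;
-\sqrt\zeta-\frac1{4\zeta}+\Oo(|\zeta|^{-5/2})\;.
$$
If $0\leq\arg u\leq\pi$, then $\zeta=\omega u$ lies in this sector. Powers of
$u$ are taken with this choice of argument. On the closed upper half-plane,
$G$ is therefore analytic, the quotient of $|\Ai(\omega u)|$ and
$(1+|u|)^{-1/4}|\exp(\frac23u^{3/2})|$ lies between two positive constants,
and
\begin{equation}
\label{eq-Gasymp}
G(u)\;=\;\sqrt u-\frac1{4u}+\Oo(|u|^{-5/2})\;,\qquad|u|\to\infty\;.
\end{equation}

\begin{lemma}
\label{lem-airy}
For $a\in\RR$ and $b>0$, the function $g$ in {\rm\eqref{eq-g}} and all its
derivatives decay exponentially. If $\max\{|a|,b\}=1$ and $\kappa$ is given by
{\rm\eqref{eq-kappa}}, then $|g^{(l)}(k)|\leq C_l\,e^{-\kappa k/4}$ for all
$k\geq0$, with constants depending only on $l$.
\end{lemma}

\noindent {\bf Proof.} One has $|u_k|\geq|u_0|$ and
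$\frac23(u_k^{3/2}-u_0^{3/2})=\imath\int_0^k{\rm d}t\,\sqrt{a+\imath bt}$. The
two-sided bound on $\Ai$ thus gives
$$
|g(k)|\;\leq\;C\exp\Bigl(-\int_0^k{\rm d}t\;\varphi(t)\Bigr)\;,\qquad
\varphi(t)\;=\;\Im m\sqrt{a+\imath bt}
\;=\;\sqrt{\frac{|a+\imath bt|-a}2}\;.
$$
Next, $|G(u)|\leq C(1+|u|)^{1/2}$ by \eqref{eq-Gasymp}. So \eqref{eq-ode} and
induction on $l$ imply
$$
|g^{(l)}(k)|\;\leq\;C_l\,(1+|a|+b+bk)^l\,|g(k)|\;.
$$
As $\varphi\geq0$ and $\varphi(t)\to\infty$, the first claim follows.

Now let $\max\{|a|,b\}=1$ and $t\geq1/\kappa$. If $a\leq0$, then
$|a+\imath bt|\geq1$ and $\varphi(t)\geq1/\sqrt2$. If $0<a\leq1$, then
$bt\geq\kappa$. Since $\varphi$ increases with $bt$ and decreases with $a$,
$$
\varphi(t)\;\geq\;\sqrt{\frac{\sqrt{1+\kappa^2}-1}2}\;\geq\;\frac\kappa3\;.
$$
In both cases $|g(k)|\leq C\,e^{-\kappa k/3}$. The polynomial factor is at most
$(3+\kappa k)^l$, and is absorbed by replacing $\frac13$ with $\frac14$.
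\hfill $\Box$

\end{document}
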